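\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf The exact compactness threshold in the critical Kirchhoff equation, and solutions beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hasani and Perera found a level $c^\ast$ below which a critical Kirchhoff functional with a general nonlocal term satisfies the Palais-Smale condition. We remove their structural and smallness assumptions and characterize all the levels at which bounded Palais-Smale sequences lose compactness. For the linear perturbation $\lambda u$, we show that $c^\ast$ is the exact threshold in a larger range of $\lambda$, whose endpoint is optimal in dimension $3$, and that the threshold tends to $-\infty$ as $\lambda \to \infty$. We then obtain solutions without reference to the threshold: infinitely many for every $\lambda > 0$ if $N \ge 7$, and at least a constant times $\lambda^{N/2}$ for large $\lambda$ if $N \ge 3$.
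\end{abstract}

\section{Introduction}

This paper concerns the critical Kirchhoff problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- h\bigg(\int_\Omega |\nabla u|^2\, dx\bigg)\, \Delta u & = f(x,u) + |u|^{2^\ast-2}\, u && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega \subset \R^N$, $N \ge 3$. Here $2^\ast = 2N/(N-2)$, the function $h$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $f$ is a Carath\'eodory function with
\begin{equation} \label{growth}
|f(x,t)| \le C\, (1 + |t|^{p-1}) \quad \text{for some } 1 < p < 2^\ast.
\end{equation}
These assumptions are in force throughout. We write $\norm{u}$ for the $L^2$-norm of $\nabla u$, $|u|_q$ for the $L^q$-norm of $u$, and $H$ and $F(x,\cdot)$ for the primitives of $h$ and $f(x,\cdot)$ that vanish at $0$. The energy functional is
\[
J(u) = \frac12\, H(\norm{u}^2) - \int_\Omega F(x,u)\, dx - \frac{1}{2^\ast} \int_\Omega |u|^{2^\ast} dx, \quad u \in H^1_0(\Omega).
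\]
A \PS{c} sequence is one along which $J \to c$ and $J' \to 0$, and the \PS{c} condition asks that each such sequence have a convergent subsequence.

Let $S$ be the best Sobolev constant. Hasani and Perera \cite[Theorem 2.3]{HP} proved the \PS{c} condition for $c < c^\ast := \inf_I K$, where
\[
K(t) = \frac12\, H(t) - \frac{1}{2^\ast}\, t h(t), \qquad I = \big\{t > 0 : h(t) \le S^{-2^\ast/2}\, t^{2^\ast/2-1}\big\}.
\]
They assume that $h$ is nondecreasing, that $K$ is superadditive, and that $f$ is dominated by $K$ in a sense recalled in Section \ref{S2}. Their theorem does not say whether compactness is really lost at $c^\ast$, or what happens for larger $f$.

Our main result on compactness, Theorem \ref{exact}, uses none of these assumptions and gives a necessary and sufficient condition for the existence of a bounded, noncompact \PS{c} sequence. It yields a variational bound for the threshold that is valid for all $h$ and $f$ and reduces to $c^\ast$ in the setting of \cite{HP} (Theorem \ref{var}). For a large class of $h$, it identifies the bad levels with translates of the critical values of other, explicitly given, Kirchhoff functionals (Theorem \ref{shift}). In Section \ref{S3} we prove existence and multiplicity results in which no minimax level has to be compared with the threshold.

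In this introduction we describe the consequences for the model problem
\begin{equation} \label{M}
\left\{\begin{aligned}
- \left[a + b \left(\int_\Omega |\nabla u|^2\, dx\right)^{\gamma-1}\right] \Delta u & = \lambda u + |u|^{2^\ast-2}\, u && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega,
\end{aligned}\right.
\end{equation}
with $a \ge 0$, $b > 0$, $\gamma > 1$, and $\lambda > 0$. Let $\lambda_1 < \lambda_2 \le \cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$. For $\gamma < 2^\ast/2$, the range of $\lambda$ covered by \cite[Theorem 1.1]{HP} is $\lambda \le a\lambda_1$. The constant $\Lambda$ in the next theorem is always larger than $a$.

\begin{theorem} \label{T1}
Let $1 < \gamma < 2^\ast/2$, and let $t_0$ be the positive root of $a + bt^{\gamma-1} = S^{-2^\ast/2}\, t^{2^\ast/2-1}$, so that $c^\ast = K(t_0)$. Put
\[
\Lambda = \begin{cases}
a + b\, t_0^{\gamma-1} & \text{if } N = 3, 4\\[4pt]
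a + \frac12\, \big(N - (N-2)\gamma\big)\, b\, t_0^{\gamma-1} & \text{if } N \ge 5.
\end{cases}
\]
\begin{enumerate}
\item[$(i)$] The \PS{c^\ast} condition fails for every $\lambda$.
\item[$(ii)$] If $\lambda \le \Lambda \lambda_1$, then the \PS{c} condition holds for every $c < c^\ast$.
\item[$(iii)$] If $N = 3$, there is a $\delta > 0$ such that the \PS{c} condition fails at some $c < c^\ast$ whenever $\Lambda\lambda_1 < \lambda < \Lambda\lambda_1 + \delta$. The same is true if $N = 4$ and $\Omega = (0,1)^3 \times (0,L)$ with $L$ large.
\item[$(iv)$] If $\partial\Omega$ is of class $C^2$, then the infimum of the levels $c$ at which the \PS{c} condition fails tends to $-\infty$ as $\lambda \to \infty$.
\end{enumerate}
\end{theorem}

By $(iv)$, when $\lambda$ is large no positive minimax level lies below the threshold. Nevertheless, the following two theorems hold.

\begin{theorem} \label{T2}
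Let $N \ge 7$ and let $\partial\Omega$ be of class $C^2$.
\begin{enumerate}
\item[$(i)$] If $1 < \gamma < 2^\ast/2$, then for every $\lambda > 0$ problem \eqref{M} has a sequence of solutions whose energies tend to $+\infty$.
\item[$(ii)$] If $\gamma > 2^\ast/2$ and $\lambda > a\lambda_k$, then problem \eqref{M} has at least $k$ pairs of nontrivial solutions.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{T3}
Let $N \ge 3$ and $\gamma > 1$, and let $\partial\Omega$ be of class $C^2$. The number $n(\lambda)$ of pairs of solutions of problem \eqref{M} with negative energy satisfies
\[
\liminf_{\lambda \to \infty}\, \frac{n(\lambda)}{\lambda^{N/2}} \ge \frac{\omega_N\, |\Omega|}{(2\pi)^N\, a^{N/2}},
\]
where $\omega_N$ is the volume of the unit ball and the right-hand side is $+\infty$ if $a = 0$.
\end{theorem}

For the classical Kirchhoff operator these theorems read as follows.

\begin{corollary} \label{classical}
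Let $\gamma = 2$, $a \ge 0$, and $b > 0$, and let $\partial\Omega$ be of class $C^2$.
\begin{enumerate}
\item[$(i)$] If $N = 3$, then $c^\ast$ is the lowest level at which the Palais-Smale condition fails when
\[
\lambda \le \frac14 \Big(bS^{3/2} + \sqrt{b^2S^3 + 4a}\Big)^2 \lambda_1,
\]
and it is not when $\lambda$ is slightly larger.
\item[$(ii)$] If $N \ge 7$ and $\lambda > a\lambda_k$, then problem \eqref{M} has $k$ pairs of nontrivial solutions.
\item[$(iii)$] For every $N \ge 3$, the number of solutions of problem \eqref{M} tends to infinity with $\lambda$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $h(t) = a + bt$ the level $c^\ast$ is due to Naimen \cite{N3,N4}. Decompositions of Palais-Smale sequences in the manner of Struwe \cite{St} were used for this $h$ in Naimen \cite{N4} and Naimen and Shibata \cite{NS}, and the necessity half of Theorem \ref{exact} is an elementary form of them. Conditions on $h$ that give compactness at every level can be found in Hebey \cite{He}, Faraci and Farkas \cite{FF}, and \cite[Theorem 2.4]{HP}.
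\end{remark}

\begin{remark}
Theorem \ref{T2} $(i)$ should be compared with \cite[Theorem 1.6]{HP}, which gives one nontrivial solution for $N \ge 4$ and $\lambda < a\lambda_1$. Part $(ii)$ does not need the lower bound on $a^{\gamma-2^\ast/2}\, b^{2^\ast/2-1}$ in \cite[Theorem 1.8]{HP}. The local analog of $(i)$ is the theorem of Devillanova and Solimini \cite{DS}, whose method we adapt. For $\gamma = 2$ and $N \ge 5$, one or two solutions of related problems were obtained in \cite{NS}, Faraci and Silva \cite{FS}, and Anello \cite{An}.
\end{remark}

\begin{remark}
For $\gamma = 2$, positive solutions for certain $\lambda > a\lambda_1$ were found by Naimen \cite{Nball}, Huang, Liu, and Wu \cite{HLW}, and Zhong and Tang \cite{ZT}. We know of no earlier result that gives a nontrivial solution of \eqref{M} in a general domain for all large $\lambda$ when $\gamma < 2^\ast/2$.
\end{remark}

\begin{remark}
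Two questions about the case $\gamma < 2^\ast/2$ are not settled here. One is the best value of $\Lambda$ for $N \ge 5$. The other is the solvability of \eqref{M} for intermediate values of $\lambda \ge a\lambda_1$ when $N \le 6$.
\end{remark}

\section{Compactness threshold} \label{S2}

From now on
\[
\nu = \frac{N-2}{2}, \qquad g(t) = |t|^{2^\ast-2}\, t, \qquad Q(u) = \int_\Omega \Big[F(x,u) - \frac{1}{2^\ast}\, u f(x,u)\Big] dx.
\]
Thus $2^\ast = N/\nu = 2 + 2/\nu$, the functional $Q$ is sequentially weakly continuous, and
\begin{equation} \label{KQ}
J(u) - \frac{1}{2^\ast}\, J'(u)\, u = K(\norm{u}^2) - Q(u).
\end{equation}
Let $\C$ be the set of $c \in \R$ for which $J$ has a bounded \PS{c} sequence with no convergent subsequence.

Let $\Sigma$ be the set of $\sigma > 0$ for which there is a sequence $(z_j)$ in $H^1_0(\Omega)$ with
\begin{equation} \label{Sigma}
z_j \wto 0, \qquad \Delta z_j + g(z_j) \to 0 \text{ in } H^{-1}(\Omega), \qquad \norm{z_j}^2 \to \sigma.
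\end{equation}
This set depends on neither $h$ nor $f$, and
\begin{equation} \label{minSigma}
\min \Sigma = S^{N/2}.
\end{equation}
Indeed, \eqref{Sigma} gives $|z_j|_{2^\ast}^{2^\ast} \to \sigma$, so $\sigma \ge S^{N/2}$ by the Sobolev inequality. Equality holds for $z_j = \zeta U_j$, where $U_j(x) = j^\nu\, U(j(x - x_0))$, $U$ is an Aubin-Talenti solution of $-\Delta U = g(U)$ in $\R^N$, and $\zeta \in C^\infty_0(\Omega)$ equals $1$ near $x_0$, because $\nabla(z_j - U_j) \to 0$ in $L^2(\R^N)$. For smooth $\Omega$, the set $\Sigma$ consists of the finite sums of Dirichlet integrals of nontrivial finite energy solutions of $-\Delta z = g(z)$ in $\R^N$ (see \cite{St}), but we will only use \eqref{minSigma}.

\begin{theorem} \label{exact}
A number $c$ belongs to $\C$ if and only if there are $s > 0$, $\sigma \in \Sigma$, and $u \in H^1_0(\Omega)$ such that
\begin{equation} \label{system}
- h(s)\, \Delta u = f(x,u) + g(u), \qquad s = \norm{u}^2 + \sigma h(s)^\nu, \qquad c = K(s) - Q(u).
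\end{equation}
More precisely, each bounded \PS{c} sequence without convergent subsequences has a subsequence along which $u_j \wto u$ and $\norm{u_j}^2 \to s$ for some such triple.
\end{theorem}

\begin{proof}
Consider any sequence $u_j = u + w_j$ such that $w_j \wto 0$, $w_j \to 0$ a.e., and $\norm{w_j}^2 \to t > 0$. Then $\norm{u_j}^2 \to s := \norm{u}^2 + t$. Put $m = h(s) > 0$ and $z_j = m^{-\nu/2}\, w_j$. We have
\[
|g(u + w_j) - g(w_j)| \le C\, \big(|w_j|^{2^\ast-2}\, |u| + |u|^{2^\ast-1}\big),
\]
so $g(u + w_j) - g(w_j) \to g(u)$ in $L^{2N/(N+2)}(\Omega)$ by H\"older's inequality and Vitali's theorem. Also $f(x,u_j) \to f(x,u)$ in $L^{p/(p-1)}(\Omega)$. Hence, in $H^{-1}(\Omega)$,
\[
J'(u_j) = - \big[m\, \Delta u + f(x,u) + g(u)\big] - m^{1+\nu/2}\, \big[\Delta z_j + g(z_j)\big] + o(1).
\]
The second bracket tends to $0$ weakly. So $J'(u_j) \to 0$ if and only if the first bracket vanishes and $(z_j)$ satisfies \eqref{Sigma} with $\sigma = t/m^\nu$. In that case $J(u_j) \to K(s) - Q(u)$ by \eqref{KQ}.

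A bounded \PS{c} sequence without convergent subsequences has a subsequence of the above form, which proves necessity. Conversely, given \eqref{system}, take $(z_j)$ as in \eqref{Sigma} with $z_j \to 0$ a.e. Then $u_j = u + h(s)^{\nu/2}\, z_j$ is of the above form with the same $s$. It is therefore a bounded \PS{c} sequence, and no subsequence converges.
\end{proof}

To extract a variational bound, we set
\[
d(s) = s - S^{N/2}\, h(s)^\nu, \qquad \Theta(t) = \sup_{\norm{u}^2 \le t}\, Q(u),
\]
and observe that $I = \{s > 0 : d(s) \ge 0\}$. The hypotheses of \cite[Theorem 2.3]{HP} are that $h$ is nondecreasing, $I \ne \emptyset$, and
\begin{enumerate}
\item[$(A_1)$] $K(t) \ge \sum_{i=1}^n \alpha_i\, t^{\gamma_i}$ and $F(x,t) - tf(x,t)/2^\ast \le \sum_{i=1}^n \mu_i\, \alpha_i\, |t|^{2\gamma_i}$, where $\alpha_i > 0$, $1 \le \gamma_1 < \dots < \gamma_n < 2^\ast/2$, and $\mu_i \le \inf_{u \ne 0}\, (\norm{u}/|u|_{2\gamma_i})^{2\gamma_i}$, with strict inequality for some $i$;
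\item[$(A_2)$] $K(t_1 + t_2) \ge K(t_1) + K(t_2)$ for all $t_1, t_2 \ge 0$.
\end{enumerate}
By \eqref{KQ}, $(A_1)$ makes all Palais-Smale sequences bounded. So the next theorem contains that result and shows that it is sharp.

\begin{theorem} \label{var}
For all $h$ and $f$,
\[
\inf \C \ge c_\ast := \inf_{s \in I}\, \big[K(s) - \Theta(d(s))\big].
\]
If $f(x,0) = 0$ a.e., then $K(t) \in \C$ for each positive zero $t$ of $d$. If $h$ is nondecreasing, $I \ne \emptyset$, and $(A_1)$ and $(A_2)$ hold, then $c_\ast = c^\ast = \min \C$.
\end{theorem}

\begin{proof}
In \eqref{system} we have $\norm{u}^2 \le d(s)$ by \eqref{minSigma}. So $s \in I$ and $c \ge K(s) - \Theta(d(s))$. For the second assertion take $(s,\sigma,u) = (t,S^{N/2},0)$.

Now assume the remaining hypotheses. Then $K$ is nondecreasing and $\Theta \le K$. Dividing the second inequality in $(A_1)$ by $|t|$ and letting $t \to 0^\pm$ gives $f(x,0) = 0$. Since $t h(t) \ge H(t) \ge 2K(t) \ge 2\alpha_1 t^{\gamma_1}$, the number $\inf I$ is positive, and hence is a zero of $d$. So $c^\ast = K(\inf I) \in \C$. For $s \in I$, the number $t = S^{N/2}\, h(s)^\nu$ lies in $(0,s]$, so $h(t) \le h(s)$ and $t \in I$. As $s = t + d(s)$, we get
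\[
K(s) - \Theta(d(s)) \ge K(s) - K(d(s)) \ge K(t) \ge c^\ast.
\]
Thus $c^\ast \le c_\ast \le \inf \C \le c^\ast$.
\end{proof}

The unknown $s$ can be eliminated from \eqref{system} under the following condition, which is equivalent to the one with the same name in \cite{HP}:
\begin{enumerate}
\item[$(A_3)$] $y(t) := t/h(t)^\nu$ is strictly increasing on $(0,\infty)$, and $y(0^+) < S^{N/2} < y(\infty)$.
\end{enumerate}
For $S^{N/2} \le \sigma < y(\infty)$, define $t_\sigma$ by $y(t_\sigma) = \sigma$. The function
\[
d_\sigma(s) = s - \sigma h(s)^\nu = s\, \big(1 - \sigma/y(s)\big)
\]
is an increasing homeomorphism of $[t_\sigma,\infty)$ onto $[0,\infty)$. Let $h_\sigma = h \circ d_\sigma^{-1}$, let $H_\sigma$ be its primitive, and let $J_\sigma$ be the functional $J$ with $H_\sigma$ in place of $H$. For example, if $N = 4$ and $h(t) = a + bt$, then $h_\sigma = h/(1 - b\sigma)$.

\begin{theorem} \label{shift}
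If $h$ is nondecreasing and satisfies $(A_3)$, then
\[
\C = \big\{K(t_\sigma) + J_\sigma(u) : \sigma \in \Sigma,\ \sigma < y(\infty),\ J_\sigma'(u) = 0\big\}.
\]
\end{theorem}

\begin{proof}
The second equation in \eqref{system} forces $\sigma \le y(s) < y(\infty)$ and says that $s = d_\sigma^{-1}(t)$, where $t = \norm{u}^2$. The first equation then says that $J_\sigma'(u) = 0$. By \eqref{KQ} for $J_\sigma$,
\[
J_\sigma(u) = \frac12\, H_\sigma(t) - \frac{1}{2^\ast}\, t h(s) - Q(u).
\]
Changing variables in a Stieltjes integral and using $\nu/(\nu+1) = 2/2^\ast$, we find
\begin{align*}
\frac12\, H_\sigma(t) = \frac12 \int_{t_\sigma}^s h\; \mathrm{d}d_\sigma & = \frac12\, \big[H(s) - H(t_\sigma)\big] - \frac{\sigma}{2^\ast}\, \big[h(s)^{\nu+1} - h(t_\sigma)^{\nu+1}\big]\\
& = \frac12\, H(s) - \frac{1}{2^\ast}\, (s - t)\, h(s) - K(t_\sigma).
\end{align*}
Hence $K(t_\sigma) + J_\sigma(u) = K(s) - Q(u)$, and Theorem \ref{exact} applies.
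\end{proof}

We now turn to the model problem. Part $(iv)$ of Theorem \ref{T1} is proved at the end of Section \ref{S3}.

\begin{proof}[Proof of Theorem \ref{T1} $(i)$--$(iii)$]
Let $\theta = \gamma - 1$, so that $0 < \nu\theta < 1$ and $h(t) = a + bt^\theta$. Then $(A_3)$ holds, $I = [t_0,\infty)$, $\Theta(t) = \lambda t/(N\lambda_1)$, and
\[
N K'(s) = h(s) - \nu s h'(s) = a + (1 - \nu\theta)\, b s^\theta.
\]
Since $K$ grows like $s^\gamma$ with $\gamma > 1$, \eqref{KQ} shows that all Palais-Smale sequences are bounded. So the \PS{c} condition fails exactly when $c \in \C$, and $(i)$ follows from Theorem \ref{var}.

$(ii)$ By Theorem \ref{var}, it is enough to show that $\psi = NK - \Lambda d$ is nondecreasing on $[t_0,\infty)$, since $\psi(t_0) = Nc^\ast$. If $N \ge 5$, then $\Lambda = NK'(t_0)$, and this follows from $NK' \ge \Lambda$ and $d' \le 1$.

Let $N \le 4$, so that $\nu \le 1$, $\Lambda = h(t_0)$, and $S^{N/2} = t_0\, \Lambda^{-\nu}$. Put $\xi = t_0/s \in (0,1]$ and $\kappa = 1 + \theta(1 - \nu)$. Since $\Lambda/h(s) \ge \xi^\theta$,
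\[
\psi'(s) = h(s) - \Lambda - \nu s h'(s) \left[1 - \xi \Big(\frac{\Lambda}{h(s)}\Big)^{1-\nu}\right] \ge b s^\theta\, \big[1 - \xi^\theta - \nu\theta\, (1 - \xi^\kappa)\big].
\]
From $\nu\theta \le 1$ we get $\kappa \ge \theta$ and $\nu\kappa \le 1$. Bernoulli's inequality gives $1 - \xi^\kappa \le (\kappa/\theta)(1 - \xi^\theta)$, so $\psi'(s) \ge b s^\theta\, (1 - \nu\kappa)(1 - \xi^\theta) \ge 0$.

$(iii)$ Take $\sigma = S^{N/2}$, so that $t_\sigma = t_0$. By Theorem \ref{shift}, we need a negative critical value of $J_\sigma$. We have $h_\sigma \ge h(t_0) = \Lambda$. Since $d'(t_0) \ge 1 - \nu\theta > 0$,
\[
h_\sigma(t) = \Lambda + \beta t + o(t) \quad \text{as } t \to 0,
\]
where $\beta = h'(t_0)/d'(t_0) > 0$ does not depend on $\Omega$. Let $e_1$ be a first eigenfunction with $\norm{e_1} = 1$. In $(0,1)^3 \times (0,L)$ it is a product of sines and $|e_1|_4^4 = O(1/L)$, so when $N = 4$ we may assume that $|e_1|_4^4 < \beta$.

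First let $\lambda = \Lambda\lambda_1$. Uniformly for $\norm{v} = 1$,
\[
J_\sigma(\rho v) = \frac{\Lambda\rho^2}{2}\, \big(1 - \lambda_1 |v|_2^2\big) + \frac{\beta + o(1)}{4}\, \rho^4 - \frac{\rho^{2^\ast}}{2^\ast}\, |v|_{2^\ast}^{2^\ast} \quad \text{as } \rho \to 0.
\]
We claim that $\inf_{\norm{u} = \rho} J_\sigma > 0$ for all small $\rho$. Otherwise $J_\sigma(\rho_j v_j) \le o(\rho_j^4)$ with $\rho_j \to 0$ and $\norm{v_j} = 1$. This is impossible if $N = 3$, where $2^\ast = 6$. If $N = 4$, it forces $\lambda_1 |v_j|_2^2 \to 1$, so a subsequence of $(v_j)$ converges to $\pm e_1$ in $H^1_0(\Omega)$ and $\beta \le |e_1|_4^4$, a contradiction.

Fix such a $\rho$ with $\rho^2 < S^{N/2} \Lambda^\nu$. For $\lambda$ slightly larger than $\Lambda\lambda_1$, the infimum of $J_\sigma$ over $\norm{u} = \rho$ is still positive, while $J_\sigma$ is negative at small nonzero multiples of $e_1$. Ekeland's principle gives a Palais-Smale sequence for $J_\sigma$ in the ball $\norm{u} < \rho$ at a negative level. If no subsequence converged, Theorem \ref{exact} applied to $h_\sigma$ would give $\rho^2 \ge s \ge S^{N/2} \Lambda^\nu$. So $J_\sigma$ has a negative critical value.
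\end{proof}

\begin{remark}
Let $\gamma = 2^\ast/2$, $N \in \{3,4\}$, $a > 0$, and $0 < b < S^{-2^\ast/2}$, which includes the classical operator in dimension $4$. The proof of $(ii)$ used only $\nu\theta \le 1$. So $\min \C = c^\ast$ for $\lambda \le h(t_0)\, \lambda_1 = a\lambda_1/(1 - bS^{2^\ast/2})$. In this case we make no claim about unbounded Palais-Smale sequences.
\end{remark}

\section{Existence and multiplicity results} \label{S3}

In this section $\partial\Omega$ is of class $C^2$, $h$ is nondecreasing, and $f = f(t)$ is odd. We will use the following conditions:
\begin{enumerate}
\item[$(B_1)$] $F(t) - t f(t)/2^\ast \ge c_0\, |t|^q - C$ for some $c_0 > 0$ and $2^\ast - 1 < q < 2^\ast$;
\item[$(B_2)$] $\limsup_{t \to \infty}\, t h(t)/H(t) < 2^\ast/2$ and $\liminf_{t \to 0}\, h(t)/t^{2^\ast/2-1} > S^{-2^\ast/2}$;
\item[$(B_3)$] $\liminf_{t \to \infty}\, h(t)/t^{2^\ast/2-1} > S^{-2^\ast/2}$.
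\end{enumerate}
For $f(t) = \lambda t$ with $\lambda > 0$, $(B_1)$ holds precisely when $N \ge 7$. Our two general results are as follows.

\begin{theorem} \label{infinite}
Assume $(B_1)$.
\begin{enumerate}
\item[$(i)$] If $(B_2)$ holds, then $J$ has a sequence of critical values tending to $+\infty$.
\item[$(ii)$] If $(B_3)$ holds and $\liminf_{t \to 0}\, f(t)/t > h(0)\, \lambda_k$, then problem \eqref{P} has at least $k$ pairs of solutions with negative energy.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{weyl}
Let $f(t) = \lambda t$ and $h(0) < \ell_1 < \ell_2 < h(\infty) \le \infty$. For all sufficiently large $\lambda$, problem \eqref{P} has at least $\#\{k : \ell_1 \lambda_k \le \lambda \le \ell_2 \lambda_k\}$ pairs of solutions with
\[
J(u) \le \frac12\, \min_{t \ge 0}\, \big[H(t) - \ell_1 t\big] < 0.
\]
\end{theorem}

Both proofs truncate the critical term. For a fixed $r \in [2,2^\ast)$ and for $0 < T \le \infty$, let
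\[
g_T(t) = \min\{|t|,T\}^{2^\ast-r}\, |t|^{r-2}\, t, \qquad G_T(t) = \int_0^t g_T(s)\, ds.
\]
Then $G_T(t)$ increases to $G_\infty(t) = |t|^{2^\ast}/2^\ast$ as $T \to \infty$. For $t > 0$, $g_T(t)/t^{r-1}$ is nondecreasing and $g_T(t)/t^{2^\ast-1}$ is nonincreasing, so
\begin{equation} \label{trunc}
0 \le r\, G_T(t) \le t g_T(t) \le 2^\ast\, G_T(t).
\end{equation}
We write $\gen$ for the Krasnoselskii genus (see \cite[Chapter 7]{Ra} for its properties) and $V_k$ for the span of the first $k$ eigenfunctions.

We first show that, under $(B_1)$, exact solutions of the truncated problems cannot concentrate. The scheme of the proof, namely a splitting in two Lebesgue spaces followed by a Pohozaev identity on a well-chosen ball, is due to Devillanova and Solimini \cite{DS}. Their theorem is for a fixed linear term, whereas our coefficient varies with the solution, so we give a full proof. We read off the concentration scale from the distribution function, which makes a decomposition into bubbles unnecessary.

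\begin{proposition} \label{apriori}
Assume $(B_1)$. Let $m_j \to m \in (0,\infty)$ and $T_j \in [1,\infty]$, and let $(u_j)$ be a bounded sequence in $H^1_0(\Omega)$ with $- m_j\, \Delta u_j = f(u_j) + g_{T_j}(u_j)$. Then $(u_j)$ has a convergent subsequence.
\end{proposition}

\begin{proof}
Write the equation as $-\Delta u_j = \varphi_j(u_j)$, and let $\Phi_j$ be the primitive of $\varphi_j$ vanishing at $0$. By \eqref{growth}, $(B_1)$, and \eqref{trunc},
\begin{equation} \label{phi}
|\varphi_j(t)| \le C_0\, (1 + |t|^{2^\ast-1}), \qquad N \Phi_j(t) - \nu\, t \varphi_j(t) \ge c\, |t|^q - C.
\end{equation}
Here and below, $c$ and $C$ are positive constants independent of $j$. By the Brezis-Kato theorem \cite{BK} and elliptic regularity, $u_j \in H^2(\Omega) \cap C^1(\overline{\Omega})$. We extend $u_j$ by zero outside $\Omega$.

Along a subsequence, $u_j \to u$ weakly and a.e., and $|u_j|_{2^\ast}^{2^\ast} \to |u|_{2^\ast}^{2^\ast} + \ell$ with $\ell \ge 0$. If $\ell = 0$, then $u_j \to u$ in $L^{2^\ast}(\Omega)$, and testing the equation with $u_j - u$ gives convergence in $H^1_0(\Omega)$. We suppose that $\ell > 0$ and derive a contradiction. Fix $\eta$ with
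\begin{equation} \label{eta}
0 < \eta < \nu\, (q - 2^\ast + 1),
\end{equation}
and define $p_1, p_2, p_3$ by
\[
N/p_1 = \eta, \qquad N/p_2 = 2\nu - \eta, \qquad N/p_3 = N - \eta.
\]
Since $\eta < \nu$, we have $N/(N-2) < p_2 < 2^\ast < p_1$ and $(2^\ast - 1)\, p_3 < 2^\ast$.

\medskip
\emph{Step 1: the scale and the splitting.} Let $\eps \in (0,\ell)$ be small, as specified below. Choose $A \ge 1$ with $\int_{\{|u| \ge A\}} |u|^{2^\ast} dx < \eps/2$. Fatou's lemma for bounded functions gives
\begin{equation} \label{AB}
\limsup_{j \to \infty} \int_{\{A < |u_j| \le B\}} |u_j|^{2^\ast} dx < \frac{\eps}{2} \quad \text{for each } B > A,
\end{equation}
and also $\liminf \int_{\{|u_j| > A\}} |u_j|^{2^\ast} dx \ge \ell$. So for large $j$ there is an $M_j > A$ with
\begin{equation} \label{Mj}
\int_{\{A < |u_j| < M_j\}} |u_j|^{2^\ast} dx \le \eps \le \int_{\{A < |u_j| \le M_j\}} |u_j|^{2^\ast} dx,
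\end{equation}
and $M_j \to \infty$ by \eqref{AB}. Define $\rho_j \to 0$ by $M_j = \rho_j^{-2\nu}$.

Write $\varphi_j(u_j) = k_j + W_j\, u_j + l_j$, where the three terms are the restrictions of $\varphi_j(u_j)$ to $\{|u_j| \le A\}$, $\{A < |u_j| < M_j\}$, and $\{|u_j| \ge M_j\}$, and $W_j = 0$ off the second set. By \eqref{phi} and \eqref{Mj},
\[
|k_j|_\infty \le C, \qquad |W_j|_{N/2} \le 2C_0\, \eps^{2/N}, \qquad |l_j|_{p_3} \le C M_j^{2^\ast - 1 - 2^\ast/p_3} = C M_j^{1 - 2^\ast/p_2}.
\]
Let $\G$ be the Dirichlet Green operator of $\Omega$. By the Hardy-Littlewood-Sobolev inequality, it maps $L^{\tilde s}$ boundedly into $L^s$ when $N/(N-2) < s < \infty$ and $N/\tilde s = N/s + 2$. We may therefore fix $\eps$, depending only on $N$, $\eta$, $C_0$, and $\ell$, so that $w \mapsto \G(W_j w)$ has norm at most $1/2$ on both $L^{p_1}$ and $L^{p_2}$. Solving $u_j - \G(W_j u_j) = \G k_j + \G l_j$ by a Neumann series gives
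\begin{equation} \label{split}
u_j = v_j + w_j, \qquad |v_j|_{p_1} \le C, \qquad |w_j|_{p_2} \le C M_j^{1 - 2^\ast/p_2} = C \rho_j^{2\nu - 2\eta}.
\end{equation}
By H\"older's inequality,
\begin{equation} \label{mean}
\rho_j^{-N} \int_{B_{\rho_j}(x)} |u_j| \le C \rho_j^{-\eta} \quad \text{for all } x \in \R^N.
\end{equation}

\medskip
\emph{Step 2: a pointwise bound outside finitely many balls.} There is an $\eps_0 > 0$ such that, for large $j$,
\begin{equation} \label{epsreg}
\int_{B_{\rho_j}(x)} |u_j|^{2^\ast} \le \eps_0 \quad \Longrightarrow \quad |u_j(x)| \le L_j := C_1\, \rho_j^{-\eta}.
\end{equation}
Indeed, by Kato's inequality $z = \rho_j^\nu\, (1 + |u_j(x + \rho_j\, \cdot)|)$ satisfies $-\Delta z \le C_0\, z^{2^\ast-2} z$ weakly in $B_1$, and its $L^{2^\ast}(B_1)$-norm is small. Test with $\zeta^2 z^{2^\ast-1}$, where $\zeta$ is a cutoff function, and absorb the right-hand side by the H\"older and Sobolev inequalities. This bounds $z$ in $L^{(2^\ast)^2/2}(B_{1/2})$, so the potential $C_0\, z^{2^\ast-2}$ is bounded in $L^s(B_{1/2})$ for some $s > N/2$. Moser's estimate for linear inequalities \cite[Theorem 4.1]{HL} then gives $z(0) \le C \int_{B_1} z$, and \eqref{epsreg} follows from \eqref{mean}.

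Take a maximal disjoint family of balls $B_{\rho_j}(x)$ that violate the hypothesis of \eqref{epsreg}. It has at most $n_0$ members, with $n_0$ independent of $j$. Let $Y_j$ be the union of the concentric balls of radius $2\rho_j$. Then $|u_j| \le L_j$ outside $Y_j$.

\medskip
\emph{Step 3: a lower bound in one of the balls.} At each point, $|u_j| \le 2|v_j|$ or $|u_j| \le 2|w_j|$. So \eqref{split} gives
\[
\int_{\{B < |u_j| \le L_j\}} |u_j|^{2^\ast} dx \le C B^{2^\ast - p_1} + C\, (L_j/M_j)^{2^\ast - p_2}.
\]
Since $L_j/M_j \to 0$, the right-hand side is less than $\eps/4$ for a fixed large $B$ and all large $j$. By \eqref{AB} and \eqref{Mj}, the integral of $|u_j|^{2^\ast}$ over $\{L_j < |u_j| \le M_j\}$ is then at least $\eps/4$. This set lies in $Y_j$, so one of the balls $B_{2\rho_j}(x_j)$ forming $Y_j$ satisfies
\begin{equation} \label{lower}
\int_{B_{2\rho_j}(x_j)} |u_j|^q\, dx \ge \frac{\eps}{4n_0}\, M_j^{q - 2^\ast} = c\, \rho_j^{2\nu(2^\ast - q)}.
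\end{equation}

\medskip
\emph{Step 4: the Pohozaev identity.} Each ball of $Y_j$ meets at most three of the annuli $\{R\rho_j < |x - x_j| < (R+3)\, \rho_j\}$ with $R = 2, 5, 8, \dots$. So one of these annuli, with $R = R_j \le 9n_0 + 2$, misses $Y_j$, and $|u_j| \le L_j$ on it. Let $D_j = \{(R+1)\, \rho_j < |x - x_j| < (R+2)\, \rho_j\}$ be its middle third. Testing the equation with $\zeta^2 u_j$, for a cutoff function $\zeta$ supported in the annulus and equal to $1$ on $D_j$, we obtain
\begin{equation} \label{error}
\int_{D_j} \big(|\nabla u_j|^2 + \rho_j^{-2} u_j^2 + |\Phi_j(u_j)|\big)\, dx \le C\, \big(\rho_j^{N-2} L_j^2 + \rho_j^N L_j^{2^\ast}\big) \le C \rho_j^{2\nu - 2\eta}.
\end{equation}

Let $B'_j = B_{(R+2)\rho_j}(x_j)$ and let $n$ be the outer unit normal to $\partial\Omega$. If $B'_j$ misses $\partial\Omega$, put $y_j = x_j$. Otherwise pick $\xi_j \in B'_j \cap \partial\Omega$ and put $y_j = \xi_j + 4\, (R+2)\, \rho_j\, n(\xi_j)$. For large $j$ and $x \in B'_j \cap \partial\Omega$ we have $n(x) \cdot n(\xi_j) \ge 1/2$, and hence $(x - y_j) \cdot n(x) \le 0$.

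Take $\chi \in C^\infty_0(B'_j)$ with $0 \le \chi \le 1$, $\chi = 1$ on $B_{(R+1)\rho_j}(x_j)$, and $|\nabla \chi| \le C/\rho_j$. Multiply the equation by $\chi\, [(x - y_j) \cdot \nabla u_j + \nu u_j]$ and integrate by parts. Since $|x - y_j| \le C\rho_j$ in $B'_j$, the terms containing $\nabla\chi$ are controlled by \eqref{error}, and we get
\[
\int_\Omega \chi\, \big[N\Phi_j(u_j) - \nu\, u_j\, \varphi_j(u_j)\big]\, dx \le \frac12 \int_{\partial\Omega} \chi\, |\nabla u_j|^2\, (x - y_j) \cdot n + C \rho_j^{2\nu - 2\eta}.
\]
The boundary integral is nonpositive. So \eqref{phi} and \eqref{lower} give
\[
c\, \rho_j^{2\nu(2^\ast - q)} \le C \rho_j^N + C \rho_j^{2\nu - 2\eta}.
\]
This is false for large $j$, because $2\nu\, (2^\ast - q) < 2\nu - 2\eta < N$ by \eqref{eta}.
\end{proof}

Next we turn this into a deformation lemma for $J$ that holds at every nonzero level, including the levels in $\C$. Under $(B_2)$, fix $\theta$ and $r$ with
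\[
\limsup_{t \to \infty}\, \frac{t h(t)}{H(t)} < \theta, \qquad \max\{2\theta,p\} < r < 2^\ast,
\]
and note that $\theta > 1$. Under $(B_3)$, take $r = 2$. For $1 \le T \le \infty$, let
\[
E_T(u) = \frac12\, H(\norm{u}^2) - \int_\Omega \big[F(u) + G_T(u)\big]\, dx.
\]
Then $E_T$ decreases to $E_\infty = J$ as $T \to \infty$. Let $Z_c$ be the set of critical points of $J$ at the level $c$, and let $U_\delta = \{u : \dist(u,Z_c) < \delta\}$, which is empty if $Z_c$ is.

\begin{lemma} \label{deform}
Assume $(B_1)$ and either $(B_2)$ or $(B_3)$, and let $c \ne 0$. Then $Z_c$ is compact, and for each small $\delta > 0$ there is an $\eps \in (0,|c|/2)$ with the following property. For every compact set $A \subset \{J < c + \eps\} \setminus U_{3\delta}$, there is an odd homeomorphism $\phi$ of $H^1_0(\Omega)$ that fixes each point of $\{E_1 \le c - 2\eps\}$ and satisfies $J \le c - \eps$ on $\phi(A)$.
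\end{lemma}

\begin{proof}
Any sequence $(u_j)$ with $E_{T_j}(u_j) \le C$ and $E_{T_j}'(u_j) \to 0$, where $T_j \in [1,\infty]$, is bounded. Under $(B_3)$, this is because $J$ is coercive and $E_T \ge J$. Under $(B_2)$, we combine \eqref{trunc}, $t g_T(t) \ge |t|^r - 1$, $r > \max\{2\theta,p\}$, and $H(t) \ge h(1)(t - 1)$ to get
\[
E_T(u) - \frac{1}{2\theta}\, E_T'(u)\, u \ge C^{-1} \norm{u}^2 - C
\]
uniformly in $T \ge 1$. It follows that $E_T$ satisfies the Palais-Smale condition for $T < \infty$. Indeed, its nonlinearity is subcritical, and along a subsequence either $u_j \to 0$ or $h(\norm{u_j}^2)$ has a positive limit.

Now let $T_j \to \infty$, with $T_j = \infty$ allowed, and let $E_{T_j}(u_j) \to c$. We claim that a subsequence of $(u_j)$ converges to a point of $Z_c$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $E_{T_j}'(u_j) = 0$;
\item[$(b)$] $E_{T_j}'(u_j) \to 0$ and $u_j \in U_{3\delta}$, with $\delta$ small.
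\end{enumerate}
By dominated convergence, any strong limit lies in $Z_c$. Since $c \ne 0$, the norms $\norm{u_j}$ are eventually bounded below by a positive number independent of the sequence, and so $h(\norm{u_j}^2) \ge m_0 > 0$. Case $(a)$ thus follows from Proposition \ref{apriori}, and taking $T_j = \infty$ shows that $Z_c$ is compact. In case $(b)$, the compactness of $Z_c$ gives a subsequence with $u_j \wto u$ and $\limsup \norm{u_j - u} \le 6\delta$. We have $|g_{T_j}(u_j)| \le C\, (|u|^{2^\ast-1} + |u_j - u|^{2^\ast-1})$, so testing with $u_j - u$ gives
\[
m_0\, \norm{u_j - u}^2 \le C\, \norm{u_j - u}^{2^\ast} + o(1),
\]
where $C$ depends only on $N$. Hence $u_j \to u$ if $\delta$ is small, and the claim is proved.

By the claim, there are $\eps_1, \beta > 0$ and $T_0 \ge 1$ such that, whenever $T \ge T_0$, $|E_T(u) - c| \le \eps_1$, and $u \notin U_\delta$, we have $E_T'(u) \ne 0$, and moreover $\norm{E_T'(u)} \ge \beta$ if $u \in U_{3\delta}$. Take $0 < \eps < \min\{\eps_1/2,\, \beta\delta/4,\, |c|/2\}$. Given $A$, Dini's theorem provides a finite $T \ge T_0$ with $E_T < c + \eps$ on $A$. By the Palais-Smale condition, $\norm{E_T'} \ge \beta_T > 0$ on $\{|E_T - c| \le \eps_1\} \setminus U_\delta$.

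Cutting off a normalized pseudo-gradient field, we obtain an odd, locally Lipschitz field $X$ with $\norm{X} \le 1$ and $E_T' X \le 0$, which vanishes where $|E_T - c| \ge 2\eps$ and satisfies $E_T' X \le - \norm{E_T'}/2$ on $\{|E_T - c| \le \eps\} \setminus U_{2\delta}$. A trajectory starting in $A$ cannot reach $U_{2\delta}$ while $E_T \ge c - \eps$, since crossing $U_{3\delta} \setminus U_{2\delta}$ lowers $E_T$ by at least $\beta\delta/2 > 2\eps$. So it enters $\{E_T \le c - \eps\}$ by the time $4\eps/\beta_T$. Let $\phi$ be the flow at that time. The conclusions follow from $J \le E_T \le E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
$(i)$ We use the pseudo-index of Benci \cite{Be}. By $(B_2)$, there is a $\rho > 0$ with
\[
\alpha := \frac12\, H(\rho^2) - \frac{1}{2^\ast}\, S^{-2^\ast/2} \rho^{2^\ast} > 0.
\]
Let $S_\rho = \{\norm{u} = \rho\}$. Since $\int_\Omega F(u)\, dx$ is sequentially weakly continuous, $J \ge \alpha/2$ on $S_\rho \cap V_{k-1}^\perp$ for all large $k$. Let $\mathcal H$ be the group of odd homeomorphisms of $H^1_0(\Omega)$ that fix each point of $\{E_1 \le 0\}$. Let $\Gamma_k$ be the class of compact symmetric sets $A$ with $\gen(\phi(A) \cap S_\rho) \ge k$ for all $\phi \in \mathcal H$, and put
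\[
c_k = \inf_{A \in \Gamma_k}\, \max_A\, J.
\]

Since $H(t) = O(t^\theta)$ at infinity and $r > \max\{2\theta,p\}$, we have $E_1 \le 0$ on the boundary of a closed ball $D \subset V_k$ centered at $0$ with large radius exceeding $\rho$. For $\phi \in \mathcal H$, the set $\{u \in D : \norm{\phi(u)} < \rho\}$ is then a bounded, symmetric, open neighborhood of $0$ in $V_k$. Its boundary has genus $k$ and is mapped into $S_\rho$. So $D \in \Gamma_k$ and $c_k < \infty$. Every $A \in \Gamma_k$ meets $S_\rho \cap V_{k-1}^\perp$, so $c_k \ge \alpha/2$ for large $k$.

Let $c > 0$ and $l = \gen Z_c < \infty$. Choose $\delta$ small with $\gen \overline{U_{3\delta}} = l$, and let $\eps$ be given by Lemma \ref{deform}. Then, for every $k$,
\begin{equation} \label{LS}
c_{k+l} < c + \eps \quad \Longrightarrow \quad c_k \le c - \eps.
\end{equation}
Indeed, if $A \in \Gamma_{k+l}$ and $J < c + \eps$ on $A$, then $A \setminus U_{3\delta} \in \Gamma_k$ by the subadditivity of the genus. The map $\phi$ that the lemma gives for this set belongs to $\mathcal H$, and hence preserves $\Gamma_k$. By \eqref{LS}, each positive $c_k$ is a critical value, since otherwise $l = 0$ for $c = c_k$. It also follows from \eqref{LS} that the nondecreasing sequence $(c_k)$ has no finite limit.

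$(ii)$ Now let $\Gamma_i$ be the class of compact symmetric subsets of $H^1_0(\Omega) \setminus \{0\}$ of genus at least $i$, and define $c_i$ as before. The functional $J$ is bounded below, and it is negative on small spheres in $V_k \subset L^\infty(\Omega)$. So $-\infty < c_1 \le \dots \le c_k < 0$. The implication \eqref{LS} holds for each $c < 0$, with the same proof. Hence $c_1, \dots, c_k$ are critical values. If two of them coincide, the corresponding critical set has genus at least $2$ and is infinite.
\end{proof}

The function $h(t) = a + bt^{\gamma-1}$ with $b > 0$ satisfies $(B_2)$ if $\gamma < 2^\ast/2$ and $(B_3)$ if $\gamma > 2^\ast/2$, so Theorem \ref{T2} follows. We also obtain a result for power perturbations in all dimensions, which for $N = 3$ and $5 < q < 6$ includes the classical operator.

\begin{corollary}
Let $h(t) = \sum_{i=1}^n a_i\, t^{\gamma_i-1}$ with $a_i > 0$ and $1 \le \gamma_i < 2^\ast/2$, and let $f(t) = \lambda\, |t|^{q-2}\, t$ with $2^\ast - 1 < q < 2^\ast$. Then problem \eqref{P} has infinitely many solutions for every $\lambda > 0$.
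\end{corollary}

Theorem \ref{weyl} rests on a different reason for compactness, which works in every dimension: at the length scale $\lambda^{-1/2}$, the limit equation has no nontrivial solution in $H^1$. In the rest of the paper $r = 2$, so that $g_T(t) = \min\{|t|,T\}^{2/\nu}\, t$.

\begin{lemma} \label{large}
Given $\eps, R > 0$ and $0 < m_- \le m_+$, the following holds for all sufficiently large $\lambda$, with $T = (\eps\lambda)^{\nu/2}$. If $m \in [m_-,m_+]$ and $u \in H^1_0(\Omega)$ satisfies $\norm{u}^2 \le R$ and $- m\, \Delta u = \lambda u + g_T(u)$, then $|u| \le T$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise there are $\mu_j \to \infty$, $m_j \to m > 0$, solutions $u_j$ corresponding to $\lambda = \mu_j$, and points $x_j \in \Omega$ with $|u_j(x_j)| > (\eps\mu_j)^{\nu/2}$. Put $\tau = \eps^{\nu/2}$ and
\[
v_j(x) = \mu_j^{-\nu/2}\, u_j\big(x_j + \mu_j^{-1/2} x\big), \qquad x \in \Omega_j := \mu_j^{1/2}\, (\Omega - x_j),
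\]
and extend $v_j$ by zero. Then $- m_j\, \Delta v_j = v_j + g_\tau(v_j)$ in $\Omega_j$ and $|v_j(0)| > \tau$. Moreover,
\[
\int_{\R^N} |\nabla v_j|^2\, dx = \norm{u_j}^2 \le R, \qquad \int_{\R^N} v_j^2\, dx = \mu_j\, |u_j|_2^2 \le m_+ R.
\]
Since $-\Delta |v_j| \le C\, |v_j|$ in $\R^N$, Moser's estimate gives $\tau \le C\, \norm{v_j}_{L^2(B_1)}$. By Rellich's theorem, a subsequence of $(v_j)$ converges weakly in $H^1(\R^N)$ to some $v \ne 0$.

Along a further subsequence, $\Omega_j$ converges locally to $\R^N$ or to a half-space. The function $v$ solves $- m\, \Delta v = v + g_\tau(v)$ in the limit domain and vanishes outside it. In the case of a half-space, we replace $v$ by its odd extension. In both cases we have a nontrivial, locally bounded solution $v \in H^1(\R^N)$ on all of $\R^N$. The Pohozaev identity \cite[Proposition 1]{BL} and the equation tested with $v$ give
\[
N \int_{\R^N} \Big[\frac{v^2}{2} + G_\tau(v)\Big] dx = \nu m \int_{\R^N} |\nabla v|^2\, dx = \nu \int_{\R^N} \big[v^2 + v g_\tau(v)\big]\, dx.
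\]
Since $N/2 - \nu = 1$ and $N G_\tau(t) \ge \nu\, t g_\tau(t)$ by \eqref{trunc}, this forces $v = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Choose $0 < t_1 < t_2 < R$ with $h(t_1) = \ell_1$ and $\ell_2 < h(t_2) < h(R)$. We change $h$ beyond $R$, a device used for other purposes by Figueiredo \cite{Fi}. Let
\[
\tilde h(t) = h(\min\{t,R\}) + (t - R)^+, \qquad P(t) = t \tilde h(t) - \tilde H(t) = \int_0^t \big[\tilde h(t) - \tilde h(s)\big]\, ds,
\]
where $\tilde H$ is the primitive of $\tilde h$. Then $P$ is nondecreasing, $0 < P(t_1) \le P(t_2) < P(R)$, and $P(t)/(t \tilde h(t)) \to 1/2$ as $t \to \infty$. So there is an $\eps > 0$, independent of $\lambda$, such that $(1 + \eps)\, \ell_2 \le h(t_2)$ and
\begin{equation} \label{PR}
P(t) - \eps\, t \tilde h(t) > P(t_2) \quad \text{for all } t \ge R.
\end{equation}
By convexity, $\min_t\, [\tilde H(t) - h(t_i)\, t] = \min_t\, [H(t) - h(t_i)\, t] = - P(t_i)$ for $i = 1, 2$.

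Let $T = (\eps\lambda)^{\nu/2}$, so that $0 \le 2G_T(t) \le t g_T(t) \le \eps\lambda t^2$, and set
\[
E(u) = \frac12\, \tilde H(\norm{u}^2) - \frac{\lambda}{2}\, |u|_2^2 - \int_\Omega G_T(u)\, dx.
\]
This functional is even, coercive, and bounded below. Its nonlinearity is subcritical, so it satisfies the Palais-Smale condition as in the proof of Lemma \ref{deform}. Let $c_k$ be the infimum of $\max_A E$ over the compact symmetric sets $A \not\ni 0$ with $\gen A \ge k$, and suppose that $\ell_1 \lambda_k \le \lambda \le \ell_2 \lambda_k$. On the sphere $\norm{u}^2 = t_1$ in $V_k$ we have $2E \le H(t_1) - \ell_1 t_1$. Each $A$ meets $V_{k-1}^\perp$, where $2E(u) \ge \tilde H(\norm{u}^2) - h(t_2)\, \norm{u}^2$. Hence
\[
- P(t_2) \le 2c_k \le - P(t_1) < 0.
\]
By Clark's theorem \cite{Cl}, each negative $c_k$ is a critical value of $E$, and it carries infinitely many critical points if it is repeated. So $E$ has at least the stated number of pairs of critical points with $- P(t_2) \le 2E(u) \le - P(t_1)$.

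Let $u$ be one of them and let $s = \norm{u}^2$. From $E'(u)\, u = 0$ we get $\lambda\, |u|_2^2 \le s \tilde h(s)$ and
\[
2E(u) + P(s) = \int_\Omega \big[u g_T(u) - 2G_T(u)\big]\, dx \in \big[0,\, \eps\, s \tilde h(s)\big].
\]
Thus $P(s) - \eps\, s \tilde h(s) \le P(t_2)$, so $s < R$ by \eqref{PR}. Also $s h(s) \ge P(s) \ge P(t_1)$, so $P(t_1)/R \le h(s) \le h(R)$. These bounds do not depend on $\lambda$, and Lemma \ref{large} gives $|u| \le T$ when $\lambda$ is large. Then $u$ solves \eqref{P} and $J(u) = E(u) \le - P(t_1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Weyl's law, $\#\{k : \lambda_k \le \mu\} \sim (2\pi)^{-N} \omega_N\, |\Omega|\, \mu^{N/2}$ as $\mu \to \infty$. So Theorem \ref{weyl} gives
\[
\liminf_{\lambda \to \infty}\, \frac{n(\lambda)}{\lambda^{N/2}} \ge \frac{\omega_N\, |\Omega|}{(2\pi)^N}\, \big(\ell_1^{-N/2} - \ell_2^{-N/2}\big)
\]
whenever $a < \ell_1 < \ell_2 < \infty$. Let $\ell_1 \to a$ and $\ell_2 \to \infty$.
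\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} $(iv)$]
Let $\sigma = S^{N/2}$. The function $h_\sigma$ is continuous, positive, nondecreasing, and unbounded. Given $\ell_1 > h_\sigma(0)$, Theorem \ref{weyl} shows that for all large $\lambda$ the functional $J_\sigma$ has a critical value not exceeding $(H_\sigma(1) - \ell_1)/2$. By Theorem \ref{shift}, $\inf \C \le c^\ast + (H_\sigma(1) - \ell_1)/2$ for these $\lambda$. Since $\ell_1$ can be taken arbitrarily large, $\inf \C \to -\infty$ as $\lambda \to \infty$.
\end{proof}

\end{document}
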